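\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[linktocpage]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\br}[1]{\langle #1\rangle}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\begin{document}
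\title[Stability for the polyatomic Boltzmann equation]{A short proof of global stability for the polyatomic Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan and Li proved that, near a Maxwellian, the Boltzmann equation for a polyatomic gas on the torus has a unique global bounded mild solution, which relaxes exponentially fast. We give a short and self-contained proof of their theorem. It covers every number $\de\geq2$ of internal degrees of freedom and every potential exponent $0\leq\al\leq2$, and it allows weights of order $\be>7/2$ in place of $\be>5$. In momentum and energy variables, the bounds on the gain term follow from one use of the Cauchy--Schwarz inequality. The linear $L^\infty$ estimate is then obtained from weak-$*$ compactness and a Liouville theorem. No pointwise estimate of the linearized kernel, spectral gap, or $L^2$ decay theory is needed.
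\end{abstract}

\subjclass[2020]{35Q20, 35B35}
\keywords{Boltzmann equation, polyatomic gas, bounded mild solution, exponential stability, Liouville theorem}
\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

A polyatomic molecule stores energy in rotation and vibration as well as in translation. Following Borgnakke and Larsen \cite{BL}, one can describe this by giving each molecule a continuous internal energy and redistributing the available energy at each collision. Bourgat, Desvillettes, Le Tallec and Perthame \cite{BDLP} built on this procedure a Boltzmann operator that satisfies the $H$-theorem. Duan and Li \cite{DL} showed that, on the torus, the Maxwellian of the resulting equation is exponentially stable in a weighted $L^\infty$ space. Our purpose is to give a simpler proof of that result.

The unknown is a density $F(t,x,v,I)\geq0$, with position $x\in\T^3=(\R/2\pi\Z)^3$, velocity $v\in\R^3$ and internal energy $I\in\R_+=(0,\infty)$. It solves
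\begin{equation}\label{BE}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F|_{t=0}=F_0.
\end{equation}
Fix $\de\geq2$ and $0\leq\al\leq2$, and put
\[
a=\frac\de2-1\geq0,\qquad E=\frac{|v|^2}2+I,\qquad u=v-v_*,\qquad \Phi=\frac{|u|^2}4+I+I_*.
\]
As usual, stars and primes indicate evaluation at $(v_*,I_*)$, $(v',I')$ and $(v'_*,I'_*)$. The collision operator $Q=Q_+-Q_-$ is
\begin{equation}\label{defQ}
Q(F,G)=\int_{(\R^3\times\R_+)^3}W\left(\frac{F'G'_*}{(I'I'_*)^a}-\frac{FG_*}{(II_*)^a}\right)dv_*dI_*\,dv'dI'\,dv'_*dI'_*,
\end{equation}
where, with Dirac masses $\de_3$ and $\de_1$ and a fixed constant $c_\sigma>0$,
\begin{equation}\label{defW}
\begin{gathered}
W=4(II_*)^a\sigma\frac{|u|}{|u'|}\,\de_3(v+v_*-v'-v'_*)\,\de_1(E+E_*-E'-E'_*),\\
\sigma=c_\sigma\frac{\sqrt{4\Phi-4I'-4I'_*}}{|u|\,\Phi^{\de+(\al-1)/2}}(I'I'_*)^a.
\end{gathered}
\end{equation}
The reference equilibrium is $M=c_MI^ae^{-E}$, where $c_M$ is chosen so that $\int M\,dvdI=1$. The defects of mass, momentum and energy of the initial datum are
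\begin{equation}\label{defect}
(M_0,J_0,E_0)=\int_{\T^3\times\R^3\times\R_+}(1,v,|v|^2+2I)(F_0-M)\,dxdvdI.
\end{equation}

For polyatomic models of this type, the spatially homogeneous problem was solved by Gamba and Pavi\'c-\v{C}oli\'c \cite{GP}. The Fredholm property of the linearized operator was established by Bernhoff \cite{Bernhoff} and by Brull, Shahine and Thieullen \cite{BST}. After \cite{DL}, Ko and Son \cite{KoSon} allowed large data of small relative entropy, for $\al<2$ and weights of order $\be>7$. Alonso and Li \cite{AL} treated mixtures, on the torus and in the whole space, for $\be>6$. Both papers rely on pointwise kernel estimates and on a double Duhamel iteration of the kind used in \cite{DL}.

For a monatomic gas, global solutions near equilibrium go back to Ukai \cite{Ukai}, who used the estimates of Grad \cite{Grad} and spectral theory; see also Shizuta \cite{Shizuta}. Guo developed an energy method \cite{Guo02} and later the $L^2\cap L^\infty$ method \cite{Guo10}. The proof in \cite{DL} follows the latter. It estimates the linearized kernel pointwise, derives coercivity from compactness, proves $L^2$ decay through a system of macroscopic equations, and transfers the decay to $L^\infty$ by splitting a double Duhamel integral into five regions.

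With $F=M+\sqrt Mf$, equation \eqref{BE} becomes
\begin{equation}\label{PBE}
\pa_tf+v\cdot\na_xf+Lf=\Ga(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where
\[
\Ga_\pm(f,g)=\frac{Q_\pm(\sqrt Mf,\sqrt Mg)}{\sqrt M},\qquad \Ga=\Ga_+-\Ga_-,\qquad Lf=-\Ga(\sqrt M,f)-\Ga(f,\sqrt M).
\]
We write $L=\nu-K$, where $\nu=Q_-(1,M)$ is the collision frequency. Set
\[
w=(1+|v|+\sqrt I)^\be,\qquad \|f(t)\|_\infty=\sup_{x,v,I}|f(t,x,v,I)|.
\]
A \emph{mild solution} is a Borel function $f$ such that $wf$ is bounded on bounded time intervals and
\begin{equation}\label{mild}
f(t,x,v,I)=e^{-\nu t}f_0(x-vt,v,I)+\int_0^te^{-\nu(t-s)}\{Kf+\Ga(f,f)\}(s,x-v(t-s),v,I)\,ds.
\end{equation}
For $\be>5$, the next two statements are Theorems 1.1 and 1.2 of \cite{DL}.

\begin{theorem}[Local existence]\label{local}
Let $\be>7/2$. There is a constant $C_1>0$ with the following property. If $F_0=M+\sqrt Mf_0\geq0$ and $\|wf_0\|_\infty<\infty$, then \eqref{PBE} has a unique mild solution on $[0,T_1]$, where
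\[
T_1=\frac1{8C_1(1+\|wf_0\|_\infty)}.
\]
It satisfies $M+\sqrt Mf\geq0$ and $\sup_{0\leq t\leq T_1}\|wf(t)\|_\infty\leq2\|wf_0\|_\infty$.
\end{theorem}

\begin{theorem}[Global existence]\label{global}
Let $\be>7/2$. There are constants $\epsilon,\la,C>0$ with the following property. If $F_0=M+\sqrt Mf_0\geq0$, $(M_0,J_0,E_0)=0$ and $\|wf_0\|_\infty\leq\epsilon$, then \eqref{PBE} has a unique mild solution on $[0,\infty)$. It satisfies $M+\sqrt Mf\geq0$ and
\begin{equation}\label{GE}
\|wf(t)\|_\infty\leq Ce^{-\la t}\|wf_0\|_\infty,\qquad t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
We work with functions defined at every point. If one prefers essential suprema and asks for \eqref{mild} only almost everywhere, it suffices to choose a Borel representative of $f_0$ that satisfies the hypotheses everywhere; the uniqueness proof is the same with essential suprema. As in \cite{DL}, a compactness argument is involved, so $\epsilon$ and $\la$ are not explicit.
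\end{remark}

Constants depend only on $\al,\be,\de$ and $c_\sigma$, and $A\simeq B$ means $C^{-1}B\leq A\leq CB$. We write $|\cdot|_2$ and $|\cdot|_\infty$ for the $L^2$ and supremum norms in $(v,I)$, and $\|\cdot\|$ for the $L^2$ norm in $(x,v,I)$. An equation $(\pa_t+v\cdot\na_x)f=h$ always means that each function $t\mapsto f(t,x+vt,v,I)$ is a primitive of $t\mapsto h(t,x+vt,v,I)$. In this sense \eqref{mild} is equivalent to \eqref{PBE}.

The proof has two ingredients. The first is the choice of $p=(v,E)$ as variable. A collision is then the linear relation $p+p_*=p'+p'_*$ in an open subset of $\R^4$, so $p'$ is a free variable of integration. Its range has volume $C\Phi^{5/2}$, and the kernel of $\Ga_+$ is at most $C\Phi^{-(3+\al)/2}\sqrt{M_*}$. The Cauchy--Schwarz inequality in $p'$ therefore gives all the bounds on $\Ga_+$ and $K$ at once. An equivalent parametrization is recorded, but not used, in \cite[Section 2.4]{BST}. An $L^\infty\times L^2$ bound for $\Ga_+$ was proved in \cite{KoSon} by a longer argument.

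The second ingredient is a single estimate, Proposition \ref{linear}, which replaces both the $L^2$ and the $L^\infty$ decay theory. It bounds a solution of the linearized equation by its data and source, uniformly in time. If it failed, we could extract a nonzero bounded solution defined for all negative times, and we show that there is none. Exponential decay follows by applying the estimate to $e^{\la t}f$. The general ideas here are classical. Compactness of a twice iterated Duhamel term is due to Vidav \cite{Vidav} and is used in \cite{Shizuta,Guo10}. Passing to a limit without dissipation is LaSalle's principle; see \cite{Des,Guo02} for kinetic versions. Reducing an a priori estimate to a Liouville theorem is familiar from elliptic theory \cite{GS}, and deriving exponential stability from bounded response to bounded sources goes back to Perron \cite{Perron}. We combine these ideas so that only pointwise convergence is ever needed. Apart from textbook analysis, no outside result is used.

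Section \ref{sec2} contains the estimates on the collision operators, and Section \ref{sec3} proves Theorem \ref{local}. The linear estimate is established in Section \ref{sec4}, and Theorem \ref{global} is deduced from it in Section \ref{sec5}.

\section{Properties of the collision operators}\label{sec2}

From now on we use the variable
\[
p=(v,E)\in D:=\{(v,E)\in\R^4:\ E>|v|^2/2\},\qquad dp=dvdI,\qquad \br p:=1+E.
\]
The set $D$ is open and convex. We have $w\simeq\br p^{\be/2}$, and $\br p^{-s}\in L^1(D)$ for $s>5/2$. Since $\be>7/2$,
\begin{equation}\label{weight}
\br p\leq Cw,\qquad \br p\,w^{-2}\in L^1(D),\qquad |f|_2\leq C|wf|_\infty.
\end{equation}

The Dirac masses in \eqref{defW} say that $p'_*=p+p_*-p'$. The quantity $\Phi=E+E_*-|v+v_*|^2/4$ depends only on $p+p_*$, so it equals $|u'|^2/4+I'+I'_*$. Thus the square root in $\sigma$ is $|u'|$. Integrating out $p'_*$ in \eqref{defQ}, we obtain
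\begin{equation}\label{Qp}
Q(F,G)=\int_D\int_\Sigma A\left(\frac{F'G'_*}{(I'I'_*)^a}-\frac{FG_*}{(II_*)^a}\right)dp'dp_*,\qquad A=\frac{4c_\sigma(II_*I'I'_*)^a}{\Phi^{2a+(3+\al)/2}},
\end{equation}
where $\Sigma=\{p'\in D:\ p+p_*-p'\in D\}$. In the coordinates $y=v'-(v+v_*)/2$ and $I'$, we have $I'_*=\Phi-|y|^2-I'$ and $\Sigma=\{I'>0,\ |y|^2+I'<\Phi\}$. Scaling $y$ by $\sqrt\Phi$ and $I'$ by $\Phi$ gives
\begin{equation}\label{Sigma}
|\Sigma|=C\Phi^{5/2},\qquad \int_\Sigma A\,dp'=c_1(II_*)^a\Phi^{1-\al/2}
\end{equation}
for some $c_1>0$. Since $MM_*/(II_*)^a=M'M'_*/(I'I'_*)^a$, it follows that
\begin{align}
\Ga_+(f,g)&=\int_D\int_\Sigma b\sqrt{M_*}\,f'g'_*\,dp'dp_*,& b&:=\frac A{(II_*I'I'_*)^{a/2}},\label{gain}\\
\Ga_-(f,g)&=f\,Rg,& Rg&:=c_1\int_D\Phi^{1-\al/2}\sqrt{M_*}\,g_*\,dp_*.\label{loss}
\end{align}
Each of the four internal energies is at most $\Phi$, and $a\geq0$. Hence
\begin{equation}\label{b}
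0<b\leq4c_\sigma\Phi^{-(3+\al)/2}.
\end{equation}
The reflection $p'\mapsto p'_*$ of $\Sigma$ shows that $\Ga_+$ is symmetric. We also have
\begin{equation}\label{nuK}
\nu=R\sqrt M,\qquad \Ga_+(\sqrt M,\sqrt M)=\nu\sqrt M,\qquad Kf=2\Ga_+(f,\sqrt M)-\sqrt M\,Rf.
\end{equation}

We start with the averages of powers of $\Phi$.

\begin{lemma}\label{lePhi}
For fixed $|s|<3/2$ and $\mu\in\{M,\sqrt M\}$, we have $\int_D\Phi^s\mu_*\,dp_*\simeq\br p^s$.
\end{lemma}

\begin{proof}
The upper bound for $s\geq0$ follows from $\Phi\leq E+E_*\leq\br p\br{p_*}$. Next, $E\leq|u|^2+|v_*|^2+I\leq4\Phi+2E_*$, so $\br p\leq4(1+\Phi)\br{p_*}$. Together with $\Phi\geq|u|^2/4$, this gives
\[
\Phi^{-1}\leq16\br p^{-1}\br{p_*}\big(1+|v-v_*|^{-2}\big).
\]
The upper bound for $s<0$ follows, because $2|s|<3$ and $\int\br{p_*}^{|s|}\mu_*\,dI_*$ is a bounded integrable function of $v_*$. The lower bounds follow from the upper ones, since $(\int\mu)^2\leq\int\Phi^s\mu_*\,dp_*\int\Phi^{-s}\mu_*\,dp_*$.
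\end{proof}

The next lemma contains all the bounds on the operators that we need.

\begin{lemma}\label{lebound}
We have $\nu\simeq\br p^{1-\al/2}$. In particular $\nu_0:=\inf\nu>0$ and $\nu\leq C\br p\leq Cw$. Moreover, at every $p\in D$,
\begin{align}
|Rf|&\leq C\nu\min\{|f|_2,|f|_\infty\},\label{estR}\\
|\Ga_+(f,g)|&\leq C\br p^{-1/4}|f|_2|g|_\infty,\label{estG}\\
w|\Ga_+(f,g)|&\leq C\br p^{-1/4}|wf|_\infty|wg|_\infty,\label{estwG}\\
|Kf|&\leq C\min\{|f|_2,|f|_\infty\},\label{estK}\\
w|Kf|&\leq\tfrac12\nu_0|wf|_\infty+C|f|_2.\label{estwK}
\end{align}
Finally, $Kf(p)=\int_Dk(p,q)f(q)\,dq$ for a Borel kernel $k$ with $\sup_p\int_D|k(p,q)|\,dq<\infty$.
\end{lemma}

\begin{proof}
The bounds on $\nu$ are Lemma \ref{lePhi} with $s=1-\al/2$. Since $\Phi\leq\br p\br{p_*}$, we have $|Rf|\leq C\nu\int\br{p_*}\sqrt{M_*}|f_*|\,dp_*$, which gives \eqref{estR}.

By \eqref{Sigma} and the Cauchy--Schwarz inequality, $\int_\Sigma|f'|\,dp'\leq C\Phi^{5/4}|f|_2$. Hence \eqref{gain} and \eqref{b} give
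\[
|\Ga_+(f,g)|\leq C|f|_2|g|_\infty\int_D\Phi^{-1/4-\al/2}\sqrt{M_*}\,dp_*.
\]
The exponent lies in $[-5/4,-1/4]$, so Lemma \ref{lePhi} yields \eqref{estG}. From $E\leq E'+E'_*$ we get $w\leq C(w'+w'_*)$, and so
\[
w|\Ga_+(f,g)|\leq C\,\Ga_+(|f|,w|g|)+C\,\Ga_+(|g|,w|f|).
\]
Now \eqref{estwG} follows from \eqref{estG} and \eqref{weight}.

Insert these bounds in the formula \eqref{nuK} for $K$, and use the symmetry of $\Ga_+$. This gives \eqref{estK}, and also $w|Kf|\leq C\br p^{-1/4}|wf|_\infty$. The last bound implies \eqref{estwK} where $\br p$ exceeds a large fixed constant. On the rest of $D$ the weight is bounded, and \eqref{estwK} follows from \eqref{estK}. The kernel $k$ is obtained from \eqref{nuK} by exchanging the two integrals in \eqref{gain}. It satisfies $\int|k(p,q)|\,dq\leq2\Ga_+(\sqrt M,1)+\sqrt M\,R1\leq C$.
\end{proof}

Let $\CN=\{\psi\sqrt M:\ \psi\text{ is an affine function of }p\}$, a five-dimensional subspace of $L^2(D)$. The following facts are well known \cite{BDLP,Bernhoff}. We include the proof, which is brief in the variable $p$.

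\begin{lemma}\label{leH}
Let $|wf|_\infty<\infty$. Then $Lf$ and $\Ga(f,f)$ integrate to zero against every element of $\CN$, and $\int_DfLf\,dp\geq0$. If $\int_DfLf\,dp=0$, then $f\in\CN$ and $Lf=0$ almost everywhere.
\end{lemma}

\begin{proof}
On the open set $\CO=\{(p,p_*,p')\in D^3:\ p'_*\in D\}$ consider the measure
\[
d\Lambda=A\frac{MM_*}{(II_*)^a}\,dp\,dp_*dp'=c_M^2Ae^{-E-E_*}\,dp\,dp_*dp'.
\]
It is invariant under the linear involutions $p\leftrightarrow p_*$, $p'\leftrightarrow p'_*$ and $(p,p_*)\leftrightarrow(p',p'_*)$. Write $f=\phi\sqrt M$ and $[\phi]=\phi+\phi_*-\phi'-\phi'_*$. By \eqref{Sigma} and \eqref{weight}, both $\phi$ and $\phi\phi_*$ belong to $L^2(\Lambda)$, and so does every affine function of $p$. For any $\psi=\psi(p)$ in $L^2(\Lambda)$, \eqref{Qp} and the three symmetries give
\[
\int_D\psi\sqrt M\,Lf\,dp=\frac14\int_\CO[\psi][\phi]\,d\Lambda,\qquad
\int_D\psi\sqrt M\,\Ga(f,f)\,dp=-\frac12\int_\CO[\psi]\phi\phi_*\,d\Lambda.
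\]
If $\psi$ is affine, then $[\psi]=0$. Taking $\psi=\phi$ gives $\int fLf\,dp\geq0$.

If this integral vanishes, then $[\phi]=0$ almost everywhere in $\CO$. Thus $Lf=0$ almost everywhere, and
\[
\phi(p+p_*-p')=\phi(p)+\phi(p_*)-\phi(p').
\]
The function $\phi$ is locally bounded. Differentiate this identity in the sense of distributions, once in $p$ and once in $p_*$. The right side disappears. Since the linear map $(p,p_*,p')\mapsto p+p_*-p'$ sends $\CO$ onto $D$, we get $\na^2\phi=0$ in $D$. Hence $\phi$ is affine.
\end{proof}

\begin{remark}
As in \cite{DL}, one may multiply $W$ by a factor that lies between two positive constants and has the three symmetries above. Then $c_1\Phi^{1-\al/2}$ in \eqref{Sigma} and \eqref{loss} is replaced by a comparable function of $(p,p_*)$, and the proofs are otherwise unchanged.
\end{remark}

\section{Local-in-time existence}\label{sec3}

We keep the loss term on the left side, as in \cite{KanielShinbrot,Guo10,DL}, and apply the contraction principle in the unweighted supremum norm $\|f\|_T=\sup_{0\leq t\leq T}\|f(t)\|_\infty$.

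\begin{proof}[Proof of Theorem \ref{local}]
Put $n_0=\|wf_0\|_\infty$. Let $\CB$ be the set of Borel functions on $[0,T_1]\times\T^3\times D$ such that $\|wf\|_{T_1}\leq2n_0$ and $\sqrt M+f\geq0$. It contains $0$ and is complete for $\|\cdot\|_{T_1}$. For $f\in\CB$, define $\tilde f$ by integrating
\begin{equation}\label{map}
(\pa_t+v\cdot\na_x+\nu+Rf)\tilde f=Kf+\Ga_+(f,f),\qquad \tilde f(0)=f_0,
\end{equation}
along characteristics. The fixed points of $f\mapsto\tilde f$ are mild solutions. By \eqref{nuK},
\[
(\pa_t+v\cdot\na_x+\nu+Rf)(\sqrt M+\tilde f)=\Ga_+(\sqrt M+f,\sqrt M+f)\geq0,
\]
so $\sqrt M+\tilde f\geq0$. Since $\nu+Rf=R(\sqrt M+f)\geq0$, the integrating factor in \eqref{map} is at most one. Therefore \eqref{estwG} and \eqref{estwK} give
\begin{equation}\label{self}
\|w\tilde f\|_{T_1}\leq n_0+CT_1(1+n_0)n_0.
\end{equation}
For a second function $g\in\CB$ we have
\[
(\pa_t+v\cdot\na_x+\nu+Rf)(\tilde f-\tilde g)=K(f-g)+\Ga_+(f+g,f-g)-\tilde g\,R(f-g).
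\]
Using \eqref{estK}, \eqref{estG}, \eqref{estR} and $\nu\leq Cw$, we find for $T\leq T_1$ that
\begin{equation}\label{contr}
\|\tilde f-\tilde g\|_T\leq CT\big(1+\|wf\|_T+\|wg\|_T+\|w\tilde g\|_T\big)\|f-g\|_T.
\end{equation}
If $C_1$ is large, \eqref{self} and \eqref{contr} show that $f\mapsto\tilde f$ is a contraction of $\CB$. Its fixed point is the required solution.

For uniqueness, let $f$ and $g$ be mild solutions with the same datum on any compact interval, with $\sqrt M+f\geq0$. The derivation of \eqref{contr} applies with $\tilde f=f$ and $\tilde g=g$, since it uses no sign condition on $g$. Hence $f=g$ on a short interval whose length depends only on the bounds for $wf$ and $wg$. Repeating the argument gives $f=g$ throughout.
\end{proof}

For later use, multiply \eqref{PBE} by $\zeta\in\CN$ and integrate along characteristics and then over $\T^3\times D$. All integrals converge absolutely by Lemma \ref{lebound}. By Lemma \ref{leH}, every mild solution satisfies
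\begin{equation}\label{cons}
\int_{\T^3\times D}f(t)\zeta\,dxdp=\int_{\T^3\times D}f_0\zeta\,dxdp,\qquad \zeta\in\CN.
\end{equation}
The right side vanishes for all $\zeta\in\CN$ when $(M_0,J_0,E_0)=0$.

\section{Linear $L^\infty$ estimate}\label{sec4}

Let $\Omega=(-\infty,0]\times\T^3\times D$. Denote by $X$ the space of Borel functions on $\Omega$ with $\|f\|_X:=\sup_\Omega|wf|<\infty$. Let $X_0$ consist of those $f\in X$ for which $\int f(t)\zeta\,dxdp=0$ for all $t\leq0$ and $\zeta\in\CN$. Define
\[
Uh(t,x,p)=\int_0^\infty e^{-\nu(p)\tau}h(t-\tau,x-v\tau,p)\,d\tau,\qquad \CT=UK.
\]
Then $(\pa_t+v\cdot\na_x+\nu)Uh=h$ and $\|Uh\|_X\leq\|h/\nu\|_X$. By \eqref{estwK},
\begin{equation}\label{estT}
\|\CT f\|_X\leq\frac12\|f\|_X+C\sup_{t,x}|f(t,x,\cdot)|_2.
\end{equation}
In particular $\CT$ is bounded on $X$. The translations $f\mapsto f(t_0+\cdot\,,x_0+\cdot\,,\cdot)$ with $t_0\leq0$ commute with $\CT$, preserve $X_0$, and do not increase the norm. We shall study the set
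\[
\CA=\{f\in X_0:\ \|f\|_X\leq1,\ f=\CT f\}.
\]
Its elements solve $(\pa_t+v\cdot\na_x)f=-Lf$ for all negative times.

\begin{lemma}\label{lecompact}
\textup{(i)} For each $z\in\Omega$ there is $\rho_z\in L^1(\Omega)$ such that $\CT^2f(z)=\int_\Omega\rho_zf$ for all $f\in X$.

\textup{(ii)} If $f_n\in X_0$, $\|f_n\|_X\leq1$ and $\|f_n-\CT f_n\|_X\to0$, then a subsequence converges at every point of $\Omega$ to an element of $\CA$.
\end{lemma}

\begin{proof}
(i) For $z=(t,x,p)$,
\[
\CT^2f(z)=\int e^{-\nu(p)\tau-\nu(p_1)\tau_1}k(p,p_1)k(p_1,p_2)\,f(t-\tau-\tau_1,\,x-v\tau-v_1\tau_1,\,p_2)\,d\tau d\tau_1dp_1dp_2,
\]
where $\tau,\tau_1>0$ and $p_1=(v_1,E_1)$, $p_2$ range over $D$. By Lemma \ref{lebound}, this is the integral of $f$ against a finite signed measure on $\Omega$. For fixed $\tau$ and $E_1$, the map
\[
(\tau_1,v_1,p_2)\mapsto(t-\tau-\tau_1,\,x-v\tau-v_1\tau_1,\,p_2)
\]
has Jacobian $\tau_1^3\neq0$, so preimages of null sets are null. By Fubini's theorem the measure is absolutely continuous, and $\rho_z$ is its density.

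(ii) Pass to a subsequence that converges weakly-$*$ in $L^\infty(\Omega)$. By (i), $\CT^2f_n$ converges at every point. So does $f_n$, because $f_n-\CT^2f_n=(1+\CT)(f_n-\CT f_n)\to0$ in $X$. Since $|f_n|\leq1/w$, dominated convergence shows that the pointwise limit belongs to $\CA$.
\end{proof}

We can now prove the Liouville theorem.

\begin{lemma}\label{leLiouville}
$\CA=\{0\}$.
\end{lemma}

\begin{proof}
Let $m=\sup_{g\in\CA}\|g(0)\|$, which is finite by \eqref{weight}. Since $\CA$ is invariant under translations to the past,
\begin{equation}\label{max}
\|g(t)\|\leq m\qquad\text{for all }g\in\CA\text{ and }t\leq0.
\end{equation}
By Lemma \ref{lecompact}(ii) and dominated convergence, $m=\|f(0)\|$ for some $f\in\CA$. Integrate $(\pa_t+v\cdot\na_x)f^2=-2fLf$ along characteristics and then over $\T^3\times D$. This is allowed because $|fLf|\leq C\br p\,w^{-2}\in L^1(D)$. We get
\[
m^2+2\int_t^0\int_{\T^3\times D}fLf\,dxdpds=\|f(t)\|^2\leq m^2,\qquad t\leq0.
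\]
By Lemma \ref{leH}, $f(t,x,\cdot)\in\CN$ for almost every $(t,x)$, and $Lf=0$ almost everywhere. Hence, for each $t$, we have $f(t,x,p)=f(0,x-vt,p)$ for almost every $(x,p)$.

Fix $\ell\in\Z^3$, and let $\hat f_\ell(t,p)$ be the $\ell$-th Fourier coefficient of $f$ in $x$. For almost every $t\leq0$, the function
\[
\hat f_\ell(t,p)=e^{-it\ell\cdot v}\hat f_\ell(0,p)
\]
belongs to the complex span of $\CN$, which has dimension five. If $\ell\neq0$, choose six distinct such times $t_j$. There are numbers $\gamma_j$, not all zero, such that
\[
\Big(\sum_{j=1}^6\gamma_je^{-it_j\ell\cdot v}\Big)\hat f_\ell(0,p)=0\qquad\text{for almost every }p.
\]
The sum is a nonzero analytic function of $v$, so it vanishes only on a null set. Thus $\hat f_\ell(0,\cdot)=0$. If $\ell=0$, then $\hat f_0(0,\cdot)$ belongs to $\CN$, and it is orthogonal to $\CN$ because $f\in X_0$. So it vanishes too, and $m=0$.

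By \eqref{max}, every $g\in\CA$ is zero almost everywhere. Lemma \ref{lecompact}(i) then gives $g=\CT^2g=0$ at every point.
\end{proof}

\begin{proposition}\label{linear}
There is a constant $C_2\geq1$ such that $\|f\|_X\leq C_2\|f-\CT f\|_X$ for all $f\in X_0$.
\end{proposition}

\begin{proof}
Otherwise there are $f_n\in X_0$ with $\|f_n\|_X=1$ and $\|f_n-\CT f_n\|_X\to0$. By \eqref{estT}, there are $c>0$ and points $(t_n,x_n)$ such that $|f_n(t_n,x_n,\cdot)|_2\geq c$ for large $n$. Put $g_n=f_n(t_n+\cdot\,,x_n+\cdot\,,\cdot)$. By Lemmas \ref{lecompact} and \ref{leLiouville}, a subsequence of $(g_n)$ converges to zero at every point. Since $|g_n(0,0,\cdot)|\leq1/w\in L^2(D)$, dominated convergence gives $|g_n(0,0,\cdot)|_2\to0$ along this subsequence. This is a contradiction.
\end{proof}

\section{Nonlinear $L^\infty$ decay}\label{sec5}

\begin{proof}[Proof of Theorem \ref{global}]
By \eqref{estR} and \eqref{estwG}, there is a constant $C_3$ such that
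\begin{equation}\label{estGa}
w|\Ga(f,f)|\leq C_3\nu|wf|_\infty^2.
\end{equation}
Choose
\[
\la=\frac{\nu_0}{4C_2},\qquad \eta=\min\Big\{1,\frac1{4C_2C_3}\Big\},\qquad \epsilon=\frac\eta{4C_2}.
\]

Suppose first that $f$ is a mild solution on $[0,T]$ with $\|wf\|_T\leq\eta$. Set
\[
g=e^{\la t}f,\qquad h=\la g+e^{\la t}\Ga(f,f)\qquad\text{for }0\leq t\leq T,
\]
and $g=h=0$ for $t<0$. After a shift of time, Section \ref{sec4} applies on $(-\infty,T]$, and $g\in X_0$ by \eqref{cons}. On $[0,T]$ we have $(\pa_t+v\cdot\na_x+\nu)g=Kg+h$. Therefore, for all $t\leq T$,
\[
g-\CT g=\mathbf 1_{\{t\geq0\}}e^{-\nu t}f_0(x-vt,p)+Uh.
\]
By \eqref{estGa},
\[
\|Uh\|_X\leq\|h/\nu\|_X\leq\Big(\frac\la{\nu_0}+C_3\eta\Big)\|g\|_X\leq\frac1{2C_2}\|g\|_X.
\]
Proposition \ref{linear} now gives $\|g\|_X\leq C_2\|wf_0\|_\infty+\frac12\|g\|_X$. In other words,
\begin{equation}\label{apriori}
\|wf(t)\|_\infty\leq2C_2e^{-\la t}\|wf_0\|_\infty\leq\frac\eta2,\qquad 0\leq t\leq T.
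\end{equation}

It remains to continue the solution. Let $\tau_0=1/(16C_1)$, and suppose that we have a mild solution on $[0,n\tau_0]$ satisfying \eqref{apriori} and $M+\sqrt Mf\geq0$. This is true for $n=0$. Since $\eta\leq1$, Theorem \ref{local} extends the solution to $[0,(n+1)\tau_0]$, with $M+\sqrt Mf\geq0$ and $\|wf\|_{(n+1)\tau_0}\leq\eta$. The previous paragraph then gives \eqref{apriori} on the longer interval. By induction the solution is global, and \eqref{GE} holds with $C=2C_2$. Uniqueness was proved in Section \ref{sec3}.
\end{proof}

\end{document}
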